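# An almost sure $M_1$ invariance principle for maxima, without mixing rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krizmanić proved that the partial maxima of a jointly regularly varying stationary sequence converge weakly, in the $M_1$ topology, to an extremal process, under an anticlustering condition and a mixing condition. For absolutely regular sequences we replace weak convergence by an almost sure approximation by a single extremal process, and we remove regular variation and anticlustering. No mixing rate is assumed. After a monotone change of scale, the result applies to every absolutely regular sequence with a continuous marginal distribution. It yields a law of the iterated logarithm and an exact Borel–Cantelli criterion. We also show that absolute regularity cannot be replaced by strong mixing or $\rho$-mixing, even under all of Krizmanić's hypotheses.

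## 1. Introduction

Let $(X_j)_{j\in\mathbb Z}$ be strictly stationary and $M_n=\max_{1\le j\le n}X_j$. For nonnegative sequences put $M_0=0$ and $M_n(t)=M_{\lfloor nt\rfloor}/a_n$.

The main theorem of Krizmanić [14] takes $n\mathbb P(X_1>a_n)\to1$ and has three hypotheses: joint regular variation with index $\alpha$, anticlustering, and the mixing condition $\mathcal A'(a_n)$, which follows from strong mixing. It concludes that $M_n(\cdot)$ converges weakly in $(D[0,1],M_1)$ to the extremal process with exponent measure $\nu(x,\infty)=\theta x^{-\alpha}$, where $\theta$ is the extremal index.

### Previous results

*Weak convergence.* Basrak and Tafro [3] extended the theorem to real-valued sequences. Basrak, Planinić and Soulier [2] obtained a point process limit that retains the order within clusters. Krizmanić [15] treated $J_1$ convergence when $\theta=1$, vectors, and linear processes. These are distributional results under regular variation and a restriction on clustering.

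*Phantom distributions.* Following O'Brien [16], $G$ is a *phantom distribution function* if $\sup_u|\mathbb P(M_n\le u)-G(u)^n|\to0$. Doukhan, Jakubowski and Lang [8, Theorem 4.1] proved that every strongly mixing stationary sequence with a continuous marginal has a continuous phantom distribution function.

*Almost sure results.* For independent variables, strong approximation by extremal processes is due to Deheuvels and to Fahrner and Stadtmüller; see [9]. Haiman and coauthors coupled records exactly with i.i.d. records for classes of $m$-dependent and Gaussian sequences [10, 11]. Holland, Kirsebom, Kunde and Persson [12] proved sharp lower-class tests for dynamical systems under quantitative mixing and short-return assumptions. For nested targets whose probabilities tend to zero, Dedecker, Merlevède and Rio [7] gave Borel–Cantelli criteria under mixing rates, and a sharp rate-free criterion for Harris chains.

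For Harris chains, regeneration reduces maxima to the independent case [17]. An absolutely regular sequence, however, need not be an instantaneous function of a Harris chain [4]. To my knowledge, no strong approximation of maxima was known for general absolutely regular sequences.

### New results

Let $\beta(\ell)$ be the total variation distance between the law of $((Z_j)_{j\le0},(Z_j)_{j>\ell})$ and the product of its two marginals. The sequence $(Z_j)$ is *absolutely regular* if $\beta(\ell)\to0$. It is then strongly mixing and ergodic.

Write $Z(s,t]=\max\{Z_j:s<j\le t\}$. For a Poisson process $\Pi$ on $(0,\infty)^2$ with intensity $dr\,y^{-2}dy$, write
$$Y(s,t]=\sup\{y:(r,y)\in\Pi,\ s<r\le t\}.$$
Empty maxima are $0$. Thus $t\mapsto Y(0,t]$ is the standard Fréchet extremal process.

**Theorem 1.** *Let $(Z_j)$ be nonnegative, stationary and absolutely regular. The following are equivalent.*

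(i) *$\mathbb P(Z(0,n]\le nx)\to e^{-1/x}$ for all $x>0$.*

(ii) *On an extension of the probability space there is a process $\Pi$ such that, almost surely, for every $c>1$ and all large $t$,*
$$c^{-1}Y(0,t/c]\le Z(0,t]\le c\,Y(0,ct].\tag{1}$$

*The coupling can be chosen so that also $c^{-1}Y(cs,t/c]\le Z(s,t]\le c\,Y(s/c,ct]$ for all large $s$ and all $t>s$.*

To put this in the form of [14], let $d_T$ be the $M_1$ metric on $D[0,T]$ and set
$$d(f,g)=\int_0^\infty e^{-T}\big(1\wedge d_T(\arctan f,\arctan g)\big)\,dT.$$
This metrizes $M_1$ convergence in $D[0,\infty)$; see [18, §12.9].

**Corollary 2.** *Let $(X_j)$ be nonnegative, stationary and absolutely regular. Let $(a_n)$ be regularly varying with index $1/\alpha>0$, and suppose that for some $\theta>0$,*
$$\mathbb P(M_n\le a_nx)\to e^{-\theta x^{-\alpha}},\qquad x>0.\tag{2}$$
*Then one can construct an extremal process $W$ with exponent measure $\nu$ such that*
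$$d\big(M_n(\cdot),\,n^{-1/\alpha}W(n\,\cdot)\big)\to0\quad\text{almost surely.}$$

Each $n^{-1/\alpha}W(n\,\cdot)$ has the law of $W$, so this implies the conclusion of [14]. Hypothesis (2) is the marginal at $t=1$ of that conclusion, so it is necessary. The three examples in [14] (moving maxima, squared GARCH and ARMAX) are absolutely regular.

The next result has no tail assumption. The extremal index may be zero or may fail to exist.

**Corollary 3.** *Let $(X_j)$ be real-valued, stationary and absolutely regular, with a continuous phantom distribution function $G$. (Such a $G$ exists whenever the marginal is continuous.) Then $Z_j=-1/\log G(X_j)$ satisfies* (1)*, and the following hold.*

(a) *Almost surely,* $\displaystyle\limsup_{n\to\infty}\frac{n(1-G(M_n))}{\log\log n}=1$.

(b) *If $(u_n)$ is nondecreasing and $1>G(u_n)\to1$, then $\mathbb P(X_n>u_n\text{ i.o.})$ is $1$ or $0$ according as $\sum_n(1-G(u_n))$ diverges or converges.*

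For absolutely regular sequences covered by [14], the series in (b) can be replaced by $\sum\mathbb P(X_1>u_n)$, and (a) becomes $\liminf M_n/a_{\lfloor n/\log\log n\rfloor}=\theta^{1/\alpha}$.

Absolute regularity is stronger than $\mathcal A'(a_n)$. Some strengthening is unavoidable.

**Theorem 4.** *There is a $\rho$-mixing, hence strongly mixing, sequence that satisfies all hypotheses of* [14]*, with $\alpha=\theta=1$ and $a_n=n$, for which* (1) *fails for every coupling and every $c>1$.*

**Method.** Decoupling consecutive blocks in the usual way costs a mixing coefficient at each geometric time scale, and these costs need not be summable. We instead use absolute regularity at a single cut (§2). This gives multiplicative estimates at a stationary set of good times. The additive errors are frequencies of long runs in stationary sets, and these are summable over scales by the argument of Kac's lemma (§§2–3). We then cut the sequence at random good times (§4) and couple the blocks (§5).

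The last step uses the classical conditional quantile transform, in the spirit of Berkes and Philipp [5]. Counting clusters by runs, as in §2, goes back to O'Brien [16].

## 2. Estimates at one cut

In §§2–5 we assume (i). We work on the canonical space, with shift $S$ and $\mathcal F_t=\sigma(Z_j:j\le t)$. Let $\mathbb P_t,\mathbb E_t$ denote regular conditional probability and expectation given $\mathcal F_t$. Intervals of times consist of integers.

Throughout, $0<\delta\le1/100$. The constant $C$ and the constants in $O(\cdot)$ are absolute.

By Pólya's theorem, the convergence in (i) is uniform in $x$. Bounded $m$ being trivial, this gives
$$\sup_{m\ge0}\big|\mathbb P(Z(0,m]\le u)-e^{-m/u}\big|\to0\qquad(u\to\infty).\tag{3}$$

**Lemma 5.** *For each $\delta$ there are constants $u_0\ge\delta^{-2}$ and $m_0$, an event $\Gamma\in\mathcal F_0$ with $\mathbb P(\Gamma)\ge1-\delta$, a stopping time $\zeta\in\{0,1,\dots,\infty\}$, and $\mathcal F_0$-measurable variables $r_1\ge r_2\ge\dots\ge0$ with $\sum r_m\le1$, such that almost surely, for all $m\ge1$ and $u\ge u_0$:*

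(a) $\mathbb P_0(Z(0,m]>u,\ \zeta>m)\le(1+5\delta)m/u$.

(b) *On $\Gamma$, $\mathbb P_0(\zeta<\infty)\le\delta^3$ and $|\mathbb P_0(Z(0,m]\le u)-e^{-m/u}|\le\delta^3$.*

(c) *On $\Gamma$, if $m_0\le m\le\delta u$, then $\mathbb P_0(Z(0,m]>u,\ \zeta=\infty)\ge(1-8\delta)m/u-mr_m$.*

*Proof.* Choose $\ell$ and $v$ with $\beta(\ell)\le\delta^7$ and $\mathbb P(Z(0,\ell]>v)\le\delta^7$. We take $u_0\ge v$.

Let $\omega_-=(Z_j)_{j\le0}$ and $\omega_+=(Z_j)_{j>\ell}$ have joint law $\mu$ and marginals $\mu_-,\mu_+$. Write
$$\mu\wedge(\mu_-\otimes\mu_+)=g_1\,\mu=h\,(\mu_-\otimes\mu_+),\qquad0\le g_1,h\le1.$$
This measure has mass $1-\beta(\ell)$. By disintegration, almost surely, for all measurable $A$,
$$\mathbb E_0[g_1;\ \omega_+\in A]=\int_Ah(\omega_-,\cdot)\,d\mu_+\le\mu_+(A).\tag{4}$$
Put
$$B=\Big\{\omega_+:\int h(\cdot,\omega_+)\,d\mu_-\ge1-\delta\Big\},\qquad g=g_1\mathbf 1\{\omega_+\in B,\ Z(0,\ell]\le v\}.$$
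Markov's inequality gives $\mathbb E(1-g)\le2\delta^7+\delta^6\le\delta^5$. Define
$$\Gamma=\{\mathbb E_0(1-g)\le\delta^4\},\qquad\zeta=\inf\{s\ge0:\mathbb E_sg<1-\delta\}.$$
Then $\mathbb P(\Gamma)\ge1-\delta$.

*Part (b).* The first bound is Doob's maximal inequality. On $\Gamma$, (4) shows that the conditional law of $\omega_+$ is within $\delta^4$ of $\mu_+$ in total variation. Also $\mathbb P_0(Z(0,\ell]>v)\le\delta^4$ there. Hence
$$|\mathbb P_0(Z(0,m]\le u)-\mathbb P(Z(0,m]\le u)|\le2\delta^4+\delta^7.$$
Now apply (3), taking $u_0$ large.

*Cluster starts.* Put $n=\lceil\delta u\rceil$ and
$$I_j=\mathbf 1\{Z(j-n,j-1]\le u<Z_j\},\qquad\lambda=\mathbb EI_0.$$
At most one of any $n$ consecutive $I_j$ equals $1$.

Let $T=\inf\{j\ge1:Z_j>u\}$. By stationarity, $\mathbb P(T=j)$ is nonincreasing in $j$ and equals $\lambda$ at $j=n$. Therefore
$$\mathbb P(n<T\le2n)\le n\lambda\le\mathbb P(T\le n).$$
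By (3), the outer terms tend to $e^{-\delta}(1-e^{-\delta})$ and $1-e^{-\delta}$ as $u\to\infty$. Increasing $u_0$, we obtain
$$1-2\delta\le u\lambda\le1,\qquad\mathbb P(Z(-n,0]>u)\le\delta.\tag{5}$$

*Part (a).* The event $A=\{Z(\ell,m]>u\}$ depends only on $\omega_+$, and $D=\{Z(-n,0]\le u\}$ depends only on $\omega_-$. On $D\cap A$ we have $T\le m$ and $I_T=1$. For $\omega_+\in B$, (5) gives $\int_Dh(\cdot,\omega_+)\,d\mu_-\ge1-2\delta$. Thus
$$m/u\ge m\lambda\ge\mathbb P(D\cap A)\ge(1-2\delta)\mu_+(A\cap B).$$
Since $\mathbb E_mg\ge1-\delta$ on $\{\zeta>m\}$, (4) yields
$$(1-\delta)\,\mathbb P_0(Z(0,m]>u,\ \zeta>m)\le\mathbb E_0[g;\ Z(0,m]>u]\le\mu_+(A\cap B).$$
These two displays prove (a).

*Part (c).* The image of the measure $g_1\mathbf 1\{\zeta=\infty\}\,\mathbb P$ under $(\omega_-,\omega_+)$ has a density $h'\in[0,1]$ with respect to $\mu_-\otimes\mu_+$. Fix a past $z\in\Gamma$ outside a null set. Regard $f=1-h'(z,\omega_+)$ as a random variable under the unconditioned law $\mathbb P$. Then $0\le f\le1$ and $\mathbb Ef\le\delta^4+\delta^3\le2\delta^3$.

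Call a finite interval $J$ *heavy* if $\sum_{j\in J}f\circ S^j>\delta|J|$. Let $\Lambda$ be the union of all heavy intervals, a stationary random set. If $[a,b]\ni0$ is heavy, then $[a,-1]$ or $[0,b]$ is heavy. The maximal ergodic inequality therefore gives
$$\mathbb P(0\in\Lambda)\le2\,\mathbb Ef/\delta\le4\delta^2.$$

Define $r_m(z)=\mathbb P(0\notin\Lambda,\ [1,m]\subset\Lambda)$, and set $r_m=0$ off $\Gamma$. This is measurable in $z$ and nonincreasing in $m$. The events $\{-m\notin\Lambda,\ [1-m,0]\subset\Lambda\}$, $m\ge1$, are disjoint, so $\sum r_m\le1$.

We claim that for $m\le n$,
$$\mathbb P(I_0=1,\ [-m,-1]\subset\Lambda)\le\frac{\mathbb P(0\in\Lambda)}n+r_m\le\frac{4\delta}u+r_m.\tag{6}$$
First consider the part of the event on which $[-n,-1]\subset\Lambda$. Its translates $\{I_j=1,\ [j-n,j-1]\subset\Lambda\}$, $1\le j\le n$, are disjoint and imply $0\in\Lambda$. This gives the first term. On the remaining part, some $j\in(m,n]$ satisfies $-j\notin\Lambda$ and $[1-j,-1]\subset\Lambda$. By stationarity and disjointness, this part has probability at most
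$$\sum_{j=m+1}^n\mathbb P(I_j=1,\ 0\notin\Lambda,\ [1,m]\subset\Lambda)\le r_m.$$
This proves (6).

Let $m_0=\ell/\delta\le m\le\delta u$. Since $\mathbf 1_A\ge\sum_{j=\ell+1}^mI_j$, at the past $z$ we have
$$\begin{aligned}\mathbb P_0(Z(0,m]>u,\ \zeta=\infty)&\ge\mathbb E[(1-f)\mathbf 1_A]\\&\ge(m-\ell)\lambda-\mathbb E\Big[I_0\sum_{j=1}^mf\circ S^{-j}\Big]\\&\ge(1-2\delta)m\lambda-m\,\mathbb P(I_0=1,\ [-m,-1]\subset\Lambda).\end{aligned}$$
The last step holds because the sum is at most $m$, and is at most $\delta m$ unless $[-m,-1]$ is heavy. Now (5) and (6) give (c). ∎

## 3. Long gaps

Call a time $t$ *good* if $S^t\omega\in\Gamma$, and *bad* otherwise. This is determined by $\mathcal F_t$. Let $D_m$ be the event that at most $4\delta m$ times in $[0,m)$ are bad.

**Lemma 6.** *There are $\mathcal F_0$-measurable variables $e_m\ge mr_m$ and a nonincreasing integrable function $\varphi$ on $(0,\infty)$ with $\mathbb Ee_m\le m\varphi(m)$, such that almost surely on $\Gamma$, for $m\ge u_0$ and $0<u\le m$,*
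$$\mathbb P_0(Z(0,m]\le u,\ D_m)\le e^{-(1-7\delta)m/u}+e_m,\tag{7}$$
$$\mathbb P_0(Z(0,m]\le u)\ge e^{-(1+7\delta)m/u}-e_m.\tag{8}$$

*Proof.* First let $u_0\le u\le m$. Put $n=\lceil\delta u\rceil$ and $n'=\lceil\delta^2u\rceil$, so that $\delta\le n/u\le2\delta$ and $n'\le2\delta n$.

Let $\sigma_0=0$, and let $\sigma_{i+1}$ be the first good time at or after $\sigma_i+n$. These are almost surely finite stopping times. On $\Gamma$, Lemma 5(b) gives
$$\begin{aligned}\mathbb P(Z(\sigma_i,\sigma_i+n]\le u\mid\mathcal F_{\sigma_i})&\le e^{-(1-\delta)n/u},\\ \mathbb P(Z(\sigma_i,\sigma_i+n+n']\le u\mid\mathcal F_{\sigma_i})&\ge e^{-(1+3\delta)n/u}.\end{aligned}\tag{9}$$

*Upper bound.* The intervals $[\sigma_i,\sigma_i+n)$ cover all nonnegative good times. On $D_m$, at least $N=\lceil(1-4\delta)m/n-1\rceil$ of the $\sigma_i$ are therefore at most $m-n$. Also $Nn\ge(1-6\delta)m$. Applying the first line of (9) successively for $i<N$ proves (7), with no error term.

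*Lower bound.* For $b>0$, let $K(m,b)$ be the event that some good time in $[0,m)$ is immediately followed by at least $b$ consecutive bad times. Then $\mathbb P(K(m,b))\le m\kappa(b)$, where
$$\kappa(b)=\mathbb P(0\text{ is good and }1,\dots,\lceil b\rceil\text{ are bad}).$$
The function $\kappa$ is nonincreasing, and $\int_0^\infty\kappa\le1$ by the disjointness argument used for $r_m$.

The event $\{Z(\sigma_i,\ \sigma_{i+1}\wedge(\sigma_i+n+n')]\le u\}$ belongs to $\mathcal F_{\sigma_{i+1}}$. By (9), these events hold for all $i<\lceil m/n\rceil$ with $\mathbb P_0$-probability at least $e^{-(1+6\delta)m/u}$.

Suppose they all hold and $Z_j>u$ for some $j\in(0,m]$. Then $\sigma_i+n+n'<j\le\sigma_{i+1}$ for some $i$. All times in $[\sigma_i+n,\sigma_i+n+n']$ are then bad, so $K(m,\delta^2u)$ occurs. Hence
$$\mathbb P_0(Z(0,m]\le u)\ge e^{-(1+6\delta)m/u}-\mathbb P_0(K(m,\delta^2u)).$$
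The left side is nonnegative, so the inequality remains true when the right side is multiplied by $e^{-\delta m/u}$. Choosing $i\ge0$ with $2^i\le m/u<2^{i+1}$, we obtain (8) with
$$e_m=mr_m+e^{-m/(2u_0)}+\sum_{i\ge0}e^{-\delta2^i}\,\mathbb P_0\big(K(m,\delta^22^{-i-1}m)\big).$$

For $u<u_0$, the term $e^{-m/(2u_0)}$ makes (8) trivial. It also gives (7), by the error-free bound at $u_0$. Finally, take
$$\varphi(z)=\mathbb Er_{\lceil z\rceil}+e^{-z/(2u_0)}+\sum_{i\ge0}e^{-\delta2^i}\kappa(\delta^22^{-i-1}z).$$
This is integrable because $\sum2^ie^{-\delta2^i}<\infty$. ∎

## 4. Cutting at random times

Fix $\delta_j\downarrow0$, with $\delta_1$ a sufficiently small absolute constant. Let $T_1<T_2<\cdots$ be integers with $\delta_j^2T_j\ge\max(u_0(\delta_j),m_0(\delta_j))$. They will be chosen in §5.

Set $t_1=T_1$. If $T_j\le t_k<T_{j+1}$, say that $k$ belongs to *stage $j$*, and define
$$m_k=\lceil\delta_jt_k\rceil,\qquad w_k=\lceil\delta_jm_k\rceil,\qquad t_{k+1}=t_k+m_k.$$
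Then $w_k\le2\delta_jm_k$, $t_{k+1}\le2t_k$, $w_{k+1}\le2w_k$, and $t_{k+1}/t_k\to1$.

For $k$ in stage $j$ we use the objects of §§2–3 with $\delta=\delta_j$. We abbreviate $m=m_k$, $w=w_k$ and $\zeta_t=\zeta\circ S^t$.

Call $t\in\Delta_k=[t_k,t_k+w)$ *admissible* if it is good and
$$\zeta_t>t_{k+1}-t\quad\text{or}\quad Z(t,t_{k+1}]\le m.$$
If at least $(1-3\delta)w$ times are admissible, choose $\tau_k$ uniformly among them. Otherwise choose $\tau_k$ uniformly in $\Delta_k$. Make these choices independently given the whole sequence $Z$. The probabilities $\pi_k(t)=\mathbb P(\tau_k=t\mid Z)$ are $\mathcal F_{t_{k+1}}$-measurable, and
$$\mathbf 1\{t\text{ admissible}\}\le w\pi_k(t)\le(1-3\delta)^{-1}.\tag{10}$$

Define
$$\xi_k=Z(\tau_k,\tau_{k+1}],\qquad\mathcal H_k=\sigma\big(\tau_1,\dots,\tau_k,\ (Z_{\tau_k-i})_{i\ge0}\big).$$
Then $(\mathcal H_k)$ is a filtration and $\xi_k$ is $\mathcal H_{k+1}$-measurable. Let $F_k$ be the conditional distribution function of $\xi_k$ given $\mathcal H_k$.

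Let $E_k$ be the event that the following three statements hold:

1. At least $(1-3\delta)w$ times in $\Delta_k$ are admissible.
2. At most $3\delta m$ times in $[t_k,t_{k+1})$ are bad.
3. At least $w/2$ times $s\in[t_{k+1}-w,t_{k+1})$ satisfy $\zeta_s>3w$.

Put $m^-=m-w$, $m^+=m+2w$ and
$$\varepsilon_k=\mathbb P(E_k^c\mid\mathcal H_k)+2(e_{m^-}+e_{m^+})\circ S^{\tau_k}.$$

**Lemma 7.** *There is an absolute constant $C_0$ such that, if $\eta=C_0\delta\le1/4$, then almost surely*
$$e^{-(1+\eta)x}-\varepsilon_k\le F_k(m/x)\le e^{-(1-\eta)x}+\varepsilon_k\qquad\text{for all }x>0.\tag{11}$$

*Proof.* Work on $\{\tau_k=t\}$, and write $\mathbb Q=\mathbb P(\cdot\mid\mathcal H_k)$ and $u=m/x$. If $t$ is bad, then $E_k$ fails, so $\varepsilon_k\ge1$ and (11) is trivial. Assume that $t$ is good.

The weights $\pi_i$ with $i<k$ are $\mathcal F_t$-measurable. Bayes' formula therefore gives
$$\mathbb Q(A)=\frac{\mathbb E_t[\pi_k(t);A]}{\mathbb E_t\pi_k(t)},\qquad A\in\sigma(Z).$$
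By (10) and Lemma 5(b), $1-\delta^3\le w\,\mathbb E_t\pi_k(t)\le(1-3\delta)^{-1}$. Consequently
$$\begin{gathered}(1-3\delta)\,\mathbb P_t(A,\ t\text{ admissible})\le\mathbb Q(A)\le(1+4\delta)\,\mathbb P_t(A),\\ \mathbb Q(A)\le\mathbb Q(E_k^c)+(1+4\delta)\,\mathbb P_t(A\cap E_k,\ t\text{ admissible}).\end{gathered}\tag{12}$$
We also have
$$Z(t,t+m^-]\le\xi_k\le Z(t,t_{k+1}+2w]\le Z(t,t+m^+].\tag{13}$$

*Case 1: $x\ge2$.* Here $u\le m^-$. On $E_k$, at most $3\delta m\le4\delta m^-$ times in $[t,t+m^-)$ are bad. By (7), (12) and (13),
$$F_k(u)\le(1+4\delta)e^{-(1-7\delta)m^-/u}+\varepsilon_k.$$
The event $\{Z(t,t+m^+]\le u\}$ implies that $t$ is admissible. So (8) gives
$$F_k(u)\ge(1-3\delta)e^{-(1+7\delta)m^+/u}-\varepsilon_k.$$
Since $m^\pm/u=(1+O(\delta))x$ and $x\ge2$, the prefactors can be absorbed into the exponents. This proves (11).

*Case 2: $\delta\le x<2$.* Here $u\ge u_0$. By Lemma 5(b), (12) and (13),
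$$(1-3\delta)(1-e^{-m^-/u}-2\delta^3)\le\mathbb Q(\xi_k>u)\le(1+4\delta)(1-e^{-m^+/u}+\delta^3).$$
Hence $|F_k(u)-e^{-x}|\le C\delta x$.

*Case 3: $x<\delta$.* A good time $t$ with $\zeta_t=\infty$ is admissible. Lemma 5(c), (12) and (13) give
$$\mathbb Q(\xi_k>u)\ge(1-C\delta)x-\varepsilon_k.$$

For the upper bound, note that $u>m$. If $t$ is admissible and $Z(t,t_{k+1}]>u$, then necessarily $\zeta_t>t_{k+1}-t$. By Lemma 5(a), this has $\mathbb P_t$-probability at most $(1+5\delta)x$. For the rest of the block, on $E_k$ we have
$$\mathbf 1\{Z(t_{k+1},t_{k+1}+2w]>u\}\le\frac2w\sum_{s=t_{k+1}-w}^{t_{k+1}-1}\mathbf 1\{Z(s,s+3w]>u,\ \zeta_s>3w\}.$$
Every $s$ in the sum exceeds $t$. By Lemma 5(a) at time $s$, the right side has $\mathbb P_t$-expectation at most $6(1+5\delta)w/u\le13\delta x$. Thus (12) gives
$$\mathbb Q(\xi_k>u)\le(1+C\delta)x+\varepsilon_k.$$
Here $x=1-e^{-x}+O(\delta x)$, so $|F_k(u)-e^{-x}|\le C\delta x+\varepsilon_k$.

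Finally, $|e^{-(1\pm\eta)x}-e^{-x}|\ge e^{-4}\eta x$ for $x<2$. So (11) holds in Cases 2 and 3 when $C_0$ is large enough. ∎

## 5. Proof of Theorem 1

Since $\mathbb P(Y(0,t]\le u)=e^{-t/u}$, (ii) implies (i) on letting $c\downarrow1$. We prove the converse.

**Step 1: independent Fréchet variables.** Let $V_k$ be independent uniform variables on $(0,1)$, independent of everything above. Put
$$U_k=F_k(\xi_k-)+V_k\big(F_k(\xi_k)-F_k(\xi_k-)\big),\qquad\xi_k^*=\frac{m_k}{-\log U_k}.$$
The variable $U_k$ is uniform and independent of $\mathcal H_k\vee\sigma(V_1,\dots,V_{k-1})$, and this $\sigma$-field determines $U_1,\dots,U_{k-1}$. So the $U_k$ are i.i.d. Moreover $\xi_k=\inf\{u:F_k(u)\ge U_k\}$ almost surely.

The sequence $(\xi_k^*)$ has the law of $(Y(t_k,t_{k+1}])_k$. By the transfer theorem [13, Theorem 6.10], we can construct $\Pi$ on an extension so that $\xi_k^*=Y(t_k,t_{k+1}]$ for all $k$.

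**Step 2: one block.** Let $k$ belong to stage $j$, and put $\eta=C_0\delta_j$ and $B_k=\{|\xi_k/\xi_k^*-1|>2\eta\}$. We claim that
$$\mathbb P(B_k\mid\mathcal H_k)\le8\varepsilon_k/\eta.\tag{14}$$
Write $U=U_k$. Since $\frac{1+\eta}{1+2\eta}\le1-\frac\eta2$ and $\frac{1-\eta}{1-2\eta}\ge1+\eta$, (11) gives
$$F_k((1+2\eta)\xi_k^*)\ge U^{1-\eta/2}-\varepsilon_k\ge U+\tfrac\eta2U(1-U)-\varepsilon_k,$$
$$F_k((1-2\eta)\xi_k^*)\le U^{1+\eta}+\varepsilon_k\le U-\eta U(1-U)+\varepsilon_k.$$
Thus $B_k$ requires $U(1-U)\le2\varepsilon_k/\eta$. Now $\mathbb P(U(1-U)\le z)\le4z$, and $\varepsilon_k$ is $\mathcal H_k$-measurable. This proves (14).

**Step 3: one stage.** In this step all indices $i,k$ belong to stage $j$. Put
$$R_j=\bigcup_kE_k^c,\qquad L_k=\bigcap_{i\le k-2}E_i.$$
For $i\le k-2$ we have $E_i\in\mathcal F_{t_{i+1}+3w_i}\subset\mathcal F_{t_{i+2}}$, so $L_k\in\mathcal H_k$. At most two of the events $L_k\cap E_k^c$ occur, and none occurs outside $R_j$. Hence
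$$\sum_k\mathbb E\big[\mathbf 1_{L_k}\mathbb P(E_k^c\mid\mathcal H_k)\big]\le2\,\mathbb P(R_j).$$
By (10) and Lemma 6,
$$\mathbb E[e_{m_k^\pm}\circ S^{\tau_k}]\le2\,\mathbb Ee_{m_k^\pm}\le4m_k\varphi(m_k/2)\le4\int_{t_k}^{t_{k+1}}\varphi(\delta z/4)\,dz.$$
Since $\bigcup_kB_k\subset R_j\cup\bigcup_k(B_k\cap L_k)$, (14) yields
$$\mathbb P\Big(\bigcup_kB_k\Big)\le\Big(1+\frac{16}\eta\Big)\mathbb P(R_j)+\frac{128}\eta\int_{T_j}^\infty\varphi(\delta z/4)\,dz.\tag{15}$$

The stationary set $\mathcal G=\{t:t\text{ good},\ \zeta_t=\infty\}$ has density at least $(1-\delta)(1-\delta^3)>1-2\delta$. Let $\Omega_T$ be the following event: for every $T'\ge T$, every interval $J\subset[0,2T']$ with $|J|\ge\delta^2T'$ contains at least $(1-3\delta)|J|$ points of $\mathcal G$. By the ergodic theorem, $\mathbb P(\Omega_T)\to1$ as $T\to\infty$.

The three intervals in the definition of $E_k$ lie in $[0,2t_k]$ and have length at least $\delta^2t_k$. Hence $R_j\subset\Omega_{T_j}^c$.

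So the right side of (15) is bounded by a quantity that depends only on $\delta_j$ and $T_j$, and tends to $0$ as $T_j\to\infty$. Choose the $T_j$ so that this quantity is at most $2^{-j}$. The Borel–Cantelli lemma then gives
$$\frac{Z(\tau_k,\tau_{k+1}]}{Y(t_k,t_{k+1}]}\to1\quad\text{almost surely.}\tag{16}$$

**Step 4: conclusion.** Recall that $t_k\le\tau_k<t_{k+1}$ and $t_{k+1}/t_k\to1$. Fix $c>1$ and let $t>s$ with $s$ large.

If $(\tau_k,\tau_{k+1}]$ meets $(s,t]$, then $(t_k,t_{k+1}]\subset(s/c,ct]$. If $(t_k,t_{k+1}]$ meets $(cs,t/c]$, then $(\tau_k,\tau_{k+1}]\subset(s,t]$. Here the intervals are real intervals. By (16),
$$c^{-1}Y(cs,t/c]\le Z(s,t]\le c\,Y(s/c,ct].$$
For fixed $s$, all three maxima tend to infinity with $t$. They therefore eventually agree with the corresponding maxima started at $0$. This proves (1). ∎

## 6. Proofs of the corollaries

**Proof of Corollary 2.** Choose an increasing homeomorphism $a$ of $[0,\infty)$, regularly varying with index $1/\alpha$, such that $a(n)\sim a_n$. By (2), the variables $Z_j=a^{-1}(X_j)/\theta$ satisfy (i). Take $Y$ from Theorem 1 and put $W(t)=(\theta Y(0,t])^{1/\alpha}$.

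Let $f_n=\arctan M_n(\cdot)$ and $g_n=\arctan(n^{-1/\alpha}W(n\,\cdot))$, extended by $0$ to negative times. The monotone functions $z\mapsto\arctan(a(\theta nz)/a_n)$ converge uniformly on $[0,\infty)$ to $\Phi(z)=\arctan((\theta z)^{1/\alpha})$. Also $\sup_z|\Phi(cz)-\Phi(z)|\to0$ as $c\to1$.

Hence (1) implies that almost surely, for all $\epsilon,R>0$ and all large $n$,
$$g_n(t-\epsilon)-\epsilon\le f_n(t)\le g_n(t+\epsilon)+\epsilon,\qquad0\le t\le R.\tag{17}$$
For the bounded range of $nt$ not covered by (1), both $f_n(t)$ and $g_n(t)$ tend to $0$ uniformly, so (17) holds there too.

For $T\le R$, parametrize both completed graphs over $[0,T]$ by the sum of the two coordinates, holding each at its endpoint once that is reached. Each coordinate is $1$-Lipschitz in the parameter. By (17) and monotonicity, points with the same coordinate sum differ by at most $\epsilon$ in each coordinate. Thus
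$$d_T(f_n,g_n)\le\epsilon+|f_n(T)-g_n(T)|.$$
From (17) we also get $\int_0^R|f_n-g_n|\le\epsilon(R+\pi)$. Letting $\epsilon\to0$ and then $R\to\infty$ finishes the proof. ∎

In this setting $G(x)=\exp(-\theta/a^{-1}(x))$, $x>0$, is a continuous phantom distribution function. Under the hypotheses of [14] it satisfies $1-G(x)\sim\theta\,\mathbb P(X_1>x)$. This justifies the remark after Corollary 3.

**Proof of Corollary 3.** Continuity of $G$ and the phantom property give
$$\mathbb P\big(G(M_n)\le e^{-1/(nx)}\big)\to e^{-1/x}.$$
By ergodicity this forces $G(X_1)<1$ almost surely. So the $Z_j$ are finite and satisfy (i), and Theorem 1 applies.

The variable $Y(0,n]$ is the maximum of $n$ i.i.d. unit Fréchet variables. The classical law of the iterated logarithm for maxima [1] states that
$$\liminf_{n\to\infty}\frac{Y(0,n]\log\log n}n=1\quad\text{almost surely.}\tag{18}$$
By (1), the same holds for $Z(0,n]$. Since $1/Z(0,n]\sim1-G(M_n)$, this proves (a).

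For (b), let $b_n=-1/\log G(u_n)$. Then $b_n\uparrow\infty$ and $1/b_n\sim1-G(u_n)$.

If $\sum1/b_n<\infty$, the first Borel–Cantelli lemma gives $Y(0,2n]/b_n\to0$. By (1) with $c=2$, eventually $Z_n<b_n$, and so $X_n<u_n$.

If $\sum1/b_n=\infty$, the second Borel–Cantelli lemma gives $\limsup Y(0,n]/b_{2n}=\infty$. By (1), $Z(0,2n]>b_{2n}$ infinitely often. Since $b_n\uparrow\infty$, it follows that $Z_j>b_j$, and hence $X_j>u_j$, infinitely often. ∎

## 7. Proof of Theorem 4

**Construction.** For $k\ge0$ put
$$p=p_k=2^{-k-1},\qquad q=1-p,\qquad l_k=\big\lceil\sqrt{\log(k+3)}\big\rceil,\qquad N=N_k=l_k/p.$$
Then $q^N\le e^{-l_k}\to0$. Let $\Xi_k$ be independent stationary renewal processes on $\mathbb Z$ with gap law
$$\mathbb P(D=i)=\frac{pq^{i-1}}{1-q^{2N}},\qquad1\le i\le2N.$$
Give the points of $\Xi_k$ independent marks with density $2^{k+1}x^{-2}$ on $[2^k,2^{k+1})$. Let $X_j^{(k)}$ be the mark at $j$, or $0$ if $j\notin\Xi_k$. Set $X_j=\sup_kX_j^{(k)}$.

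The intensity of $\Xi_k$ is at least $p_k$ and is asymptotic to $p_k$. So $X_j$ is finite and $\mathbb P(X_0>x)\sim1/x$.

**Regular variation and anticlustering.** Let $v(j)=\mathbb P(j\in\Xi_k\mid0\in\Xi_k)$. Since $\mathbb P(D\ge1/p)\ge e^{-1}-e^{-2}$, the sum of $v$ over any $1/p$ consecutive nonnegative integers is at most an absolute constant. The renewal equation gives, for $j\ge1$,
$$v(j)\le2p\sum_{0\le i<j}v(i)q^{j-i-1}\le Cp.$$
Summing over pairs of layers, we obtain $\mathbb P(X_0>x,\ X_j>x)\le C/x^2$ for all $j\ne0$ and $x\ge1$.

Thus the tail process vanishes away from time $0$, and the sequence is jointly regularly varying with $\alpha=\theta=1$. Moreover, for every $r_n=o(n)$ and $u>0$,
$$\mathbb P\Big(\max_{1\le|j|\le r_n}X_j>un\ \Big|\ X_0>un\Big)\to0.$$
So the anticlustering condition holds.

**Mixing.** Let $\rho_k(\ell)$ be the maximal correlation between $(X_j^{(k)})_{j\le0}$ and $(X_j^{(k)})_{j>\ell}$. Each layer is generated by a finite irreducible aperiodic Markov chain and independent marks. Hence $\rho_k(\ell)\to0$ as $\ell\to\infty$, for each $k$.

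Let $-A$ be the last point of $\Xi_k$ at or before $0$, and $1+B$ the next point. All other gaps and all marks are mutually independent and independent of $(A,B)$. So $\rho_k(0)$ is the maximal correlation of $A$ and $B$.

Their joint mass function $\pi(a,b)$ is proportional to $q^{a+b}$ on $\{a,b\ge0,\ a+b<2N\}$. Writing $\pi(\cdot)$ for the common marginal, the Cauchy–Schwarz inequality gives
$$1+\rho_k(0)^2\le\sum_{a,b}\frac{\pi(a,b)^2}{\pi(a)\pi(b)}=\sum_{a+b<2N}\frac{p^2q^{a+b}}{(1-q^{2N-a})(1-q^{2N-b})}.$$
The terms with $a,b<N$ sum to at most $1$. If $a\ge N$, then $b<N$ and $\sum_{b<2N-a}pq^b=1-q^{2N-a}$. So the terms with $a\ge N$ sum to at most $q^N/(1-q^N)$, and likewise those with $b\ge N$. Therefore $\rho_k(0)\to0$ as $k\to\infty$.

By the Csáki–Fischer theorem (see [6, §5]), the maximal correlation between the joins of independent pairs of $\sigma$-fields is the supremum of the individual maximal correlations. The $\rho$-mixing coefficient of $(X_j)$ is thus at most $\sup_k\rho_k(\ell)$, which tends to $0$. The sequence is therefore strongly mixing and satisfies $\mathcal A'(a_n)$; see [14, §2].

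**Failure of (1).** Any $2N_k$ consecutive integers contain a point of $\Xi_k$. For $2N_k\le n<2N_{k+1}$ this gives $M_n\ge2^k\ge n/(8l_{k+1})$, and $l_{k+1}=O(\sqrt{\log\log n})$. Hence
$$\frac{M_n\log\log n}n\to\infty\quad\text{almost surely.}$$
By (18), the upper bound in (1) would force the lower limit to be at most $c^2$. ∎
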